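\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathcal H}
\newcommand{\Pr}{\mathcal P^r}
\newcommand{\PZ}{\mathcal P^{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\dt}{\mathbin{\dot\otimes}}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Comod}{\mbox{\rm -Comod}}

\begin{document}

\title{Matrix Quantum Groups of Type $A_n$ and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke symmetry, matrix quantum group, quantum determinant}

\begin{abstract}
An even Hecke symmetry $R$ of rank $r$ defines a bialgebra $E_R$ and a Hopf algebra $H_R$. By a theorem of Phung Ho Hai, $H_R$ is cosemisimple and its comodules form the same braided category as the representations of $\mathrm{GL}_q(r)$. We give a short proof. We invert the quantum determinant in the algebra attached to a pair of Hecke symmetries. Pieri's rule provides a basis of the resulting algebra, and Cramer's rule inverts its matrix of generators. The theorem follows from these two facts.
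\end{abstract}

\maketitle

\section{Introduction}

The construction of Faddeev, Reshetikhin and Takhtajan \cite{frt} attaches to a Hecke symmetry $R$ a bialgebra $E_R$. This bialgebra and its Hopf envelope $H_R$ serve as the functions on a quantum matrix semi-group and on a quantum general linear group. The symmetry is even of rank $r$ if its exterior algebra ends in degree $r$. The rank may be smaller than the dimension of the underlying space, so $H_R$ need not be a deformation of a classical group.

For even $R$, Gurevich \cite{gur} constructed a quantum determinant and showed that inverting it yields a Hopf algebra. Building on this, Hai \cite[Theorems 2.3.4 and 3.2.1]{h1} proved that $H_R$ is cosemisimple and has the representation theory of $\mathrm{GL}_q(r)$. He used Gurevich's formula for the quantum rank, traces on Hecke algebras, Murphy operators and a comparison with the standard $R$-matrix. The equivalence of categories is argued there for $E_R$ and left to analogy for $H_R$. In \cite{h3}, following Bichon \cite{bic}, Hai obtained the equivalence for $H_R$, also for non-even $R$, from a bi-Galois algebra and Schauenburg's theorem \cite{sch}. The hard step is to see that this algebra is non-zero, and it rests on an explicit formula for an integral. Skryabin \cite[Theorem 7.2]{s1}, \cite[Theorem 6.3]{s2} obtained the equivalence for $E_R$ by cotensoring with the quantum hom-space algebra $E(R,R')$ of \cite{h2}.

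In this work we prove the two theorems of \cite{h1} just cited by inverting the determinant in $E(R,R')$ itself. This algebra has an evident basis of matrix coefficients, and multiplication by the determinant merely shifts the blocks of that basis. The localization therefore comes with a basis, and no non-vanishing problem arises. Cramer's rule then shows that every block is an invertible matrix. For $R=R'$ this gives the antipode, and for general $R'$ it shows that the cotensor functor is monoidal. We need no traces, integrals or Hopf--Galois theory, and we prove what we use of Gurevich's results. The quantum dimensions and the integral, which \cite{h1} also computes, are not discussed.

Several ingredients are known. Lemma \ref{blocks} is the usual Schur--Weyl argument (cf.\ \cite{h2}, \cite[\S1]{s2}). Lemma \ref{line} is due to Gurevich, and our proof expands the remark after \cite[Lemma 2.3.3]{h1}. The identity \eqref{gurid} is a form of his non-degeneracy argument (cf.\ \cite[Lemma 2.3]{s3}). Antipodes are built from quantum minors in \cite{frt,gur,hay,fg}, and the monoidal structure of a cotensor functor goes back to Ulbrich \cite{ulb}. The simplification comes from Proposition \ref{basis}, which treats two symmetries at once.

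Section \ref{sec2} constructs the localization and identifies $H_R$. Section \ref{sec3} determines the category of comodules. The Appendix states the classical facts (A1)--(A4) on Hecke algebras and Schur functions that we quote.

\medskip
\noindent{\it Notation.} The ground field $\K$ has characteristic zero, and $q\in\K^\times$ is either $1$ or not a root of unity. Comodules are right comodules unless stated otherwise. Given $r$, let $\PZ$ be the set of non-increasing sequences of $r$ integers, called $\Z$-partitions. Its subset $\Pr$ of non-negative sequences is the set of partitions with at most $r$ parts. We write
\[
\la+k=(\la_1+k,\dots,\la_r+k),\qquad -\la=(-\la_r,\dots,-\la_1).
\]

Matrices may be rectangular, and invertible means having a two-sided inverse. For matrices $a,b$ over an algebra, $a\bx b$ has the entries $a^i_jb^k_l$. It equals $(a\bx1)(1\bx b)$, so it is invertible if $a$ and $b$ are. The matrix $a\dt b$ has the entries $\sum_k a^i_k\ot b^k_j$.

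\section{The Quantum Semi-groups and Their Localizations}\label{sec2}

\subsection{Hecke Symmetries and the Associated Algebras}
For a linear map $f:A\ot B\to B\ot A$ of finite dimensional spaces, define the half dual $f^\sharp:B^*\ot A\to A\ot B^*$ by
\[
\langle f^\sharp(\xi\ot a),b\rangle=\langle\xi,f(a\ot b)\rangle\in A .
\]
Call $f$ {\it closed} if $f^\sharp$ is invertible. A {\it Hecke symmetry} on a finite dimensional space $V\ne0$ is a closed operator $R$ on $V\ot V$ with
\[
R_1R_2R_1=R_2R_1R_2,\qquad (R+1)(R-q)=0,
\]
where $R_i$ denotes $R$ acting on the factors $i,i+1$ of a tensor power. Its exterior algebra $\Lambda_R$ is the quotient of the tensor algebra of $V$ by the ideal generated by the image of $R+1$. The symmetry is {\it even of rank $r$} if $\Lambda_R^r\ne0$ and $\Lambda_R^{r+1}=0$.

{\it From now on $R$ on $V$ and $R'$ on $V'$ are even Hecke symmetries with the same $q$ and the same rank $r$.} A prime marks an object built from $R'$. We fix bases of $V$ and $V'$.

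Let $E(R,R')$ be the graded algebra generated by the entries of a $\dim V\times\dim V'$ matrix $z$, subject to
\begin{equation}\label{rel}
R\,(z\bx z)=(z\bx z)\,R'.
\end{equation}
For three symmetries, the formula $\Delta z=z\dt z$ defines algebra maps
\[
\Delta:E(R,R'')\longrightarrow E(R,R')\ot E(R',R''),
\]
and these are coassociative. In particular $E_R:=E(R,R)$ is a bialgebra, with counit $z\mapsto1$. It coacts on $V$ by $x_j\mapsto\sum_i x_i\ot z^i_j$, and $R$ is a comodule map. By definition, $H_R$ is the target of the universal bialgebra map from $E_R$ to a Hopf algebra.

\subsection{Matrix Coefficients and Simple Comodules of $E_R$}
The Hecke algebra $\He_n$ acts on $V^{\ot n}$ by $T_i\mapsto R_i$. By (A1),
\begin{equation}\label{sw}
V^{\ot n}=\bigoplus_{\la\vdash n}S_\la\ot M_\la,\qquad M_\la:=\Hom_{\He_n}(S_\la,V^{\ot n}).
\end{equation}
Fix bases of all $M_\la$ and $M'_\la$. The space $\Lambda_R^n$ is the largest quotient of $V^{\ot n}$ on which every $T_i$ acts by $-1$. Hence $\Lambda_R^n\cong M_{(1^n)}\cong Y_nV^{\ot n}$, where $Y_n\in\He_n$ is the antisymmetrizer.

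\begin{lem}\label{blocks}
{\rm(i)} With respect to \eqref{sw} we have $z^{\bx n}=\bigoplus_{\la\vdash n}1_{S_\la}\bx z^\la$, where $z^\la$ is a $\dim M_\la\times\dim M'_\la$ matrix. The entries of all the $z^\la$ form a basis of $E(R,R')$, and $\Delta z^\la=z^\la\dt z^\la$.

{\rm(ii)} For partitions $\la,\mu$ there is an invertible scalar matrix $P$, depending on $R$ but not on $R'$, such that
\[
z^\la\bx z^\mu=P\Bigl(\bigoplus_\nu (z^\nu)^{\oplus c^\nu_{\la\mu}}\Bigr)P'^{-1}.
\]
Here the $c^\nu_{\la\mu}$ are the Littlewood--Richardson coefficients.
\end{lem}

\begin{proof}
In degree $n$, the relations are spanned by the entries of the matrices $R_iz^{\bx n}-z^{\bx n}R_i'$. So $\varphi\mapsto\varphi(z^{\bx n})$ identifies the dual of the $n$th component of $E(R,R')$ with
\[
\Hom_{\He_n}(V'^{\ot n},V^{\ot n})=\bigoplus_{\la\vdash n}1_{S_\la}\ot\Hom_\K(M'_\la,M_\la).
\]
This gives the block form and the basis. The blocks inherit the formula for $\Delta$ from $z^{\bx n}$.

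For (ii), let $\la\vdash n$ and $\mu\vdash m$. Computing the multiplicity space of $S_\la\ot S_\mu$ in $V^{\ot(n+m)}$ in two ways, we get an isomorphism
\[
P:\ \bigoplus_\nu\Hom_{\He_n\ot\He_m}(S_\la\ot S_\mu,S_\nu)\ot M_\nu\longrightarrow M_\la\ot M_\mu .
\]
The matrix $z^{\bx(n+m)}=z^{\bx n}\bx z^{\bx m}$ induces $\bigoplus_\nu1\bx z^\nu$ on the left and $z^\la\bx z^\mu$ on the right. Now apply (A2).
\end{proof}

For $R=R'$ the lemma says that $E_R$ is a direct sum of matrix coalgebras. So $E_R$ is cosemisimple, and its simple comodules are the non-zero $M_\la$, with coaction given by $z^\la$. They are pairwise non-isomorphic and have only scalar endomorphisms. Moreover,
\begin{equation}\label{fus}
M_\la\ot M_\mu\cong\bigoplus_\nu M_\nu^{\oplus c^\nu_{\la\mu}} .
\end{equation}

\begin{lem}\label{support}
$M_\la\neq0$ if and only if $\la\in\Pr$.
\end{lem}

\begin{proof}
By \eqref{fus}, $s_\la\mapsto\dim M_\la$ is a ring homomorphism on symmetric functions. It sends $e_n=s_{(1^n)}$ to $\dim\Lambda_R^n$, which is zero for $n>r$. By (A3) it factors through the symmetric polynomials in $r$ variables, and $M_\la=0$ for $\la\notin\Pr$.

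For $\la\in\Pr$ put $k=\la_1$ and $\mu=(-\la)+k\in\Pr$. By (A4), $s_{(k^r)}=e_r^k$ occurs in $s_\la s_\mu$. Hence $\dim M_\la\cdot\dim M_\mu\geq(\dim\Lambda_R^r)^k>0$.
\end{proof}

\subsection{The Quantum Determinant}
Put $Y=Y_r$ and $L=YV^{\ot r}\cong M_{(1^r)}$. Define the usual braid operators $\tau_{m,n}:V^{\ot m}\ot V^{\ot n}\to V^{\ot n}\ot V^{\ot m}$ by $\tau_{1,1}=R$ and
\[
\tau_{1,n+1}=(1\ot R)(\tau_{1,n}\ot1),\qquad \tau_{m+1,n}=(\tau_{m,n}\ot1)(1\ot\tau_{1,n}).
\]
They are invertible comodule maps. The braid relations give
\begin{equation}\label{nat}
\tau_{m,n}(a\ot b)=(b\ot a)\tau_{m,n}\qquad(a\in\He_m,\ b\in\He_n).
\end{equation}

\begin{lem}\label{line}
$\dim L=1$.
\end{lem}

\begin{proof}
With the identification $(A\ot B)^*=B^*\ot A^*$, the definition of the half dual gives
\[
\tau_{1,n+1}^\sharp=(R^\sharp\ot1)(1\ot\tau_{1,n}^\sharp),\qquad
\tau_{m+1,n}^\sharp=(1\ot\tau_{1,n}^\sharp)(\tau_{m,n}^\sharp\ot1).
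\]
So $\tau_{r,r}$ is closed. By \eqref{nat}, it is a direct sum of four maps $A\ot B\to B\ot A$ with $A,B\in\{L,\ker Y\}$. Its half dual is the direct sum of their half duals, so the restriction of $\tau_{r,r}$ to $L\ot L$ is closed.

Since $e_r^2=s_{(2^r)}$ in $r$ variables, we have $L\ot L\cong M_{(2^r)}$. The restriction is therefore a scalar. The half dual of the identity of $L\ot L$ is the composite $L^*\ot L\to\K\to L\ot L^*$ of evaluation and coevaluation. It is invertible only if $\dim L=1$.
\end{proof}

Let $d$ be the basis vector of $L$. Then $Y=d\eta$ for a linear form $\eta$ on $V^{\ot r}$ with $\eta(d)=1$. The {\it quantum determinant} is the element
\[
D:=z^{(1^r)}=\eta\,z^{\bx r}d'\in E(R,R').
\]
It satisfies $\Delta D=D\ot D$. From $Yz^{\bx r}=z^{\bx r}Y'$ we get
\begin{equation}\label{det}
z^{\bx r}d'=d\,D,\qquad \eta\,z^{\bx r}=\eta'D .
\end{equation}

\begin{lem}[Cramer's rule]\label{cramer}
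There are a matrix $t$ over $E(R,R')$ and invertible scalar matrices $Q,Q'$ such that $zt=QD$ and $tz=Q'D$.
\end{lem}

\begin{proof}
Let $I,J$ run over multi-indices of length $r-1$, and put $w=z^{\bx(r-1)}$. Define
\[
t^j_i=\sum_{I,J}d'^{\,jJ}\,w^I_J\,\eta_{Ii},\qquad Q^i_j=\sum_Id^{\,iI}\eta_{Ij},
\]
and define $Q'$ in the same way from $d',\eta'$. Since $z^{\bx r}=z\bx w=w\bx z$, the equations \eqref{det} read
\[
\sum_{j,J}z^i_jw^I_J\,d'^{\,jJ}=d^{\,iI}D,\qquad \sum_{I,i}\eta_{Ii}\,w^I_Jz^i_j=\eta'_{Jj}D.
\]
The first gives $zt=QD$, and the second gives $tz=Q'D$.

It remains to show that $Q$ is injective; the same argument applies to $Q'$. By definition, $(1\ot Y)(d\ot v)=Qv\ot d$ for $v\in V$. As $Y_{r+1}$ vanishes on $V^{\ot(r+1)}$, formula \eqref{coset} of the Appendix yields
\[
\sum_{k=0}^r(-q)^{-k}R_{r-k+1}\cdots R_r\,(d\ot v)=0 .
\]
Apply $1\ot Y$ to this sum. The terms with $k<r$ involve only operators $R_i$ with $i\geq2$, and for these $(1\ot Y)R_i=-(1\ot Y)$. The term with $k=r$ is a multiple of $\tau_{r,1}(d\ot v)$, which $1\ot Y$ fixes by \eqref{nat}. Thus
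\begin{equation}\label{gurid}
(1+q^{-1}+\dots+q^{1-r})\,Qv\ot d=-(-q)^{-r}\,\tau_{r,1}(d\ot v).
\end{equation}
The right-hand side is non-zero whenever $v\neq0$.
\end{proof}

\subsection{Inverting the Determinant}
Let $H(R,R'):=E(R,R')[D^{-1}]$. Since $\Delta D=D\ot D$ becomes invertible, the maps $\Delta$ extend to these algebras and remain coassociative. For $\la\in\PZ$ with $\la_r<0$ we put
\[
z^\la:=z^{\la-\la_r}D^{\la_r}.
\]
Then $\Delta z^\la=z^\la\dt z^\la$ for every $\la\in\PZ$.

\begin{pro}\label{basis}
The algebra $E(R,R')$ embeds in $H(R,R')$. The entries of the matrices $z^\la$, $\la\in\PZ$, form a basis of $H(R,R')$, and each $z^\la$ is invertible over $H(R,R')$.
\end{pro}

\begin{proof}
Write $E=E(R,R')$, and let $C_\la$ be the span of the entries of $z^\la$. By Lemmas \ref{blocks} and \ref{support}, $E=\bigoplus_{\la\in\Pr}C_\la$. By Lemma \ref{blocks}(ii) and Pieri's rule $e_rs_\la=s_{\la+1}$, each of $z^\la D$ and $Dz^\la$ is of the form $Pz^{\la+1}P'^{-1}$. So multiplication by $D$, on either side, maps $C_\la$ bijectively onto $C_{\la+1}$.

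It follows that $D$ is not a zero-divisor and that $DE=ED$. The powers of $D$ thus form an Ore set, $E$ embeds in $H(R,R')$, and $H(R,R')$ is the increasing union of the spaces
\[
ED^{-k}=\bigoplus_{\la\in\Pr}C_\la D^{-k}.
\]
By the same bijections, the entries of $z^{\la-k}$ form a basis of $C_\la D^{-k}$. This proves the assertion on the basis.

By Lemma \ref{cramer}, $z$ has a left and a right inverse. Hence $z^{\bx n}$ is invertible. So are its diagonal blocks $z^\la$ and their products with powers of $D$.
\end{proof}

For $R=R'$ and $k\in\Z$, let $L^k$ be the one-dimensional comodule given by the group-like element $D^k$. For $\la\in\PZ$ with $\la_r<0$, put $M_\la:=M_{\la-\la_r}\ot L^{\la_r}$. The coaction on it is given by $z^\la$.

\begin{thm}\label{hopf}
We have $H_R=E_R[D^{-1}]$, and the map $E_R\to H_R$ is injective. The Hopf algebra $H_R$ is cosemisimple. Its simple comodules are the $M_\la$, $\la\in\PZ$. They are pairwise non-isomorphic and have only scalar endomorphisms.
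\end{thm}

\begin{proof}
By Proposition \ref{basis}, the bialgebra $H(R,R)$ contains $E_R$ and is the direct sum of the matrix coalgebras spanned by the entries of the $z^\la$. This gives the statements on comodules. Define a linear map $S$ on the basis by $S(z^\la)=(z^\la)^{-1}$, entry by entry. The equations $S(z^\la)z^\la=1=z^\la S(z^\la)$ say that $S$ is an antipode.

A bialgebra map from $E_R$ to a Hopf algebra sends the group-like element $D$ to an invertible element. It therefore extends uniquely to $H(R,R)$, and the extension is a Hopf algebra map. Hence $H(R,R)=H_R$.
\end{proof}

\section{The Category $H_R$-Comod}\label{sec3}

\subsection{Tensor Products and Duals}

\begin{pro}\label{ring}
Formula \eqref{fus} holds for all $\la,\mu\in\PZ$, with $\nu$ running over $\PZ$. Moreover, $M_\la^*\cong M_{-\la}$.
\end{pro}

\begin{proof}
For $\la\in\Pr$, \eqref{fus} gives $L\ot M_\la\cong M_{\la+1}\cong M_\la\ot L$. Consequently
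\[
L^k\ot M_\la\cong M_{\la+k}\cong M_\la\ot L^k\qquad(\la\in\PZ,\ k\in\Z).
\]
Tensoring \eqref{fus} with powers of $L$ and using (A4), we obtain it for all $\Z$-partitions. The multiplicity of $M_\mu$ in $M_\la^*$ is then
\[
\dim\Hom^{H_R}(M_\mu\ot M_\la,\K)=c^0_{\mu\la}=\delta_{\mu,-\la}.\qedhere
\]
\end{proof}

\subsection{The Equivalence of Categories}
Through $\Delta$, the algebra $Z:=H(R,R')$ is a left $H_R$-comodule algebra and a right $H_{R'}$-comodule algebra, and the two coactions commute. For an $H_R$-comodule $X$ with coaction $\delta$, put
\[
F(X):=\{a\in X\ot Z\mid(\delta\ot1)a=(1\ot\Delta)a\}.
\]
This defines a $\K$-linear functor $F:H_R\Comod\to H_{R'}\Comod$ which preserves direct sums. The rule $(x\ot a)\ot(y\ot b)\mapsto x\ot y\ot ab$ gives natural comodule maps
\[
m_{X,W}:F(X)\ot F(W)\longrightarrow F(X\ot W).
\]
They are associative and have the unit $1\in F(\K)$, because $Z$ is an associative algebra with unit. We regard elements of $M_\la\ot Z$ as columns with entries in $Z$.

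\begin{lem}\label{columns}
The columns of the matrix $z^\la$ over $Z$ form a basis of $F(M_\la)$, and $F(M_\la)\cong M'_\la$.
\end{lem}

\begin{proof}
Write $u^\la$ and $u'^\la$ for the corresponding matrices over $H_R$ and $H_{R'}$. A column $a$ lies in $F(M_\la)$ if and only if $\Delta a=u^\la\dt a$. The columns of $z^\la$ satisfy this equation, and they are independent by Proposition \ref{basis}.

Conversely, let $a$ be a solution. Expand its first entry $a^1$ in the basis of $Z$, and let $\alpha^l$ be the coefficient of $(z^\la)^1_l$. In the equation $\Delta a^1=\sum_j(u^\la)^1_j\ot a^j$, compare the terms whose first factor is the basis element $(u^\la)^1_j$. This gives $a^j=\sum_l(z^\la)^j_l\,\alpha^l$, so $a$ is a combination of the columns.

Finally, $\Delta z^\la=z^\la\dt u'^\la$ shows that $H_{R'}$ coacts on these columns as on the basis of $M'_\la$.
\end{proof}

Recall that $E_R$ is coquasitriangular \cite{lt}, and that the localization of a coquasitriangular bialgebra at a group-like element is again coquasitriangular \cite[Theorem 3.1]{hay}. Thus $E_R\Comod$ and $H_R\Comod$ carry a braiding $\tau$ with $\tau_{V,V}=R$. We need this only to give a meaning to the word ``braided'' below. The standard example is the Drinfel'd--Jimbo symmetry on $\K^r$, defined when $q$ is a square in $\K$. It is even of rank $r$, and its algebras are the function algebras of $\mathrm M_q(r)$ and $\mathrm{GL}_q(r)$ \cite{frt}.

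\begin{thm}\label{main}
Let $R$ be an even Hecke symmetry of rank $r$.
\begin{itemize}
\item[(i)] Every comodule over $E_R$ or $H_R$ is a direct sum of simple ones. The simple comodules $M_\la$ are indexed by $\Pr$ for $E_R$ and by $\PZ$ for $H_R$.
\item[(ii)] Tensor products decompose by the Littlewood--Richardson rule \eqref{fus}, and $M_\la^*\cong M_{-\la}$.
\item[(iii)] For every even Hecke symmetry $R'$ with the same $q$ and rank, $F$ is a $\K$-linear braided monoidal equivalence
\[
H_R\Comod\simeq H_{R'}\Comod .
\]
It sends $M_\la$ to $M'_\la$ and restricts to a braided equivalence $E_R\Comod\simeq E_{R'}\Comod$.
\end{itemize}
In particular, $H_R\Comod$ and $E_R\Comod$ are equivalent, as braided abelian categories, to the representation categories of $\mathrm{GL}_q(r)$ and $\mathrm M_q(r)$ respectively.
\end{thm}

\begin{proof}
Parts (i) and (ii) were proved in Lemmas \ref{blocks} and \ref{support}, Theorem \ref{hopf} and Proposition \ref{ring}.

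Both categories in (iii) are semisimple, and their simple objects have only scalar endomorphisms. By Lemma \ref{columns}, $F$ matches the simple objects bijectively. As $F$ preserves direct sums, it is an equivalence. The same holds for the full subcategories of $E_R$- and $E_{R'}$-comodules, which correspond to $\la\in\Pr$.

Next we show that $F$ is monoidal. Lemma \ref{columns} with $\la=0$ gives $F(\K)=\K\cdot1$. It remains to see that $m_{X,W}$ is bijective, and we may take $X=M_\la$ and $W=M_\mu$. Then $m_{X,W}$ sends a basis to the columns of $z^\la\bx z^\mu$. This matrix is invertible by Proposition \ref{basis}, so its columns are linearly independent and $m_{X,W}$ is injective. It is bijective because Proposition \ref{ring}, applied to $R$ and to $R'$, gives
\[
\dim F(M_\la\ot M_\mu)=\sum_\nu c^\nu_{\la\mu}\dim M'_\nu=\dim M'_\la\cdot\dim M'_\mu .
\]

Finally, pull back the braiding of $H_{R'}\Comod$ along $F$ to a braiding $\sigma$ of $H_R\Comod$. We must show that $\sigma=\tau$. The columns of $z$ and $z\bx z$ identify $F(V)$ with $V'$ and $F(V\ot V)$ with $V'\ot V'$. The relation \eqref{rel} then says that $F(R)=R'$. Hence $\sigma_{V,V}=R=\tau_{V,V}$.

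For fixed $W$, consider the class of all $X$ with $\sigma_{X,W}=\tau_{X,W}$. It contains $\K$. By naturality and the hexagon axiom, it is closed under direct sums, direct summands and tensor products. If it contains $L$, it also contains $L^{-1}$, by the hexagon axiom for $L\ot L^{-1}\cong\K$. Every simple comodule is a summand of some $V^{\ot n}\ot L^{-k}$, so the class contains all comodules as soon as it contains $V$. Taking $W=V$, we get $\sigma_{X,V}=\tau_{X,V}$ for all $X$. The same argument in the second variable gives $\sigma=\tau$.
\end{proof}

\noindent{\it Remark.} The closedness of $R$ was used only in Lemma \ref{line}. The proof therefore applies to every solution of the braid and Hecke equations whose exterior algebra has a one-dimensional top component.

\appendix
\section{Hecke Algebras and Schur Functions}

The Hecke algebra $\He_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and to $(T_i+1)(T_i-q)=0$. It has the standard basis $T_w$, $w\in\mathfrak S_n$. Under our assumptions on $\K$ and $q$ the following facts hold; see \cite{dj,gp}, or the summary in \cite[\S1]{s2}.

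\begin{itemize}
\item[(A1)] The algebra $\He_n$ is a product of matrix algebras over $\K$. Its simple modules $S_\la$ are indexed by the partitions of $n$. The module $S_{(1^n)}$ is one-dimensional, with every $T_i$ acting by $-1$. Its central idempotent $Y_n$ is a non-zero multiple of $\sum_w(-q)^{-l(w)}T_w$.
\item[(A2)] The multiplicity of $S_\la\ot S_\mu$ in the restriction of $S_\nu$ to $\He_{|\la|}\ot\He_{|\mu|}$ is the coefficient $c^\nu_{\la\mu}$ in the product of Schur functions $s_\la s_\mu=\sum_\nu c^\nu_{\la\mu}s_\nu$.
\end{itemize}

Splitting $\mathfrak S_{n+1}$ into cosets of $\mathfrak S_n$ shows that $Y_{n+1}$ is a non-zero multiple of
\begin{equation}\label{coset}
\sum_{k=0}^n(-q)^{-k}\,T_{n-k+1}\cdots T_n\,Y_n ,
\end{equation}
where the product in front of $Y_n$ has $k$ factors.

We also use two facts on Schur functions and the characters of $\mathrm{GL}(r)$; see \cite[Chapter I]{mac}.

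\begin{itemize}
\item[(A3)] The ring of symmetric functions, modulo the elementary functions $e_n$ with $n>r$, is the ring of symmetric polynomials in $r$ variables. In this ring $s_\la=0$ for $\la\notin\Pr$, and $e_rs_\la=s_{\la+1}$ for $\la\in\Pr$ (Pieri's rule).
\item[(A4)] Extend the $s_\la$ to $\la\in\PZ$ by $s_{\la+k}=e_r^ks_\la$. These Laurent polynomials are the irreducible rational characters of $\mathrm{GL}(r)$, and $s_{-\la}$ is dual to $s_\la$. Their structure constants extend the $c^\nu_{\la\mu}$ and satisfy
\[
c^{\nu+k+l}_{\la+k,\,\mu+l}=c^\nu_{\la\mu},\qquad c^0_{\la\mu}=\delta_{\mu,-\la}.
\]
\end{itemize}

\end{document}
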